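# Predictability, Coherence and Entanglement: A Classification of Trialities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multipath wave-particle duality has been extended in several ways to a triality between predictability, coherence and entanglement. In the linear and quadratic versions, either the coherence term or the entanglement term lacks a proof of monotonicity. The exact trialities in which both terms are legitimate are classified here. For four or more paths there is only one, up to rescaling, and it is the entropic one. For three paths, the trialities obeyed by convex, strongly monotone coherence measures form a one-parameter family $\mathcal P^\alpha+\mathcal C^\alpha+\mathcal E^\alpha=1$, with $0<\alpha\le2$. This family supplies new coherence measures. If the number of paths is left arbitrary, the form of the relation need not be assumed at all. Every continuous coherence monotone fixed by the path probabilities and the Schmidt coefficients is then a function of the relative entropy of coherence.

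---

Bohr's complementarity [1] was first made quantitative in two-path interference [2]. There the fringe visibility $\mathcal V$ is limited by the path-predictability $\mathcal P$ [3] and, if a path-detector is present, by the path-distinguishability $\mathcal D$ [4]:

$$\mathcal P^2+\mathcal V^2\le1,\qquad \mathcal D^2+\mathcal V^2\le 1. \tag{1}$$

Englert and Bergou suggested that entanglement accounts for the gap between the two bounds [5]. For pure states this was confirmed by the triality [6,7]

$$\mathcal P^2+\mathcal V^2+\mathcal E^2=1,\qquad \mathcal D^2=\mathcal P^2+\mathcal E^2, \tag{2}$$

in which $\mathcal E$ is the concurrence.

Qureshi extended Eq. (2) to $n$ paths [8], using the $\ell_1$ coherence [9], which is a proper coherence measure. He left open whether his third term is a proper entanglement measure, and a recent review still records this as unproved [10]. Basso and Maziero settled the case of orthogonal detector states [11], where no interference survives. Roy et al. [12], building on Refs. [6,13], used a proper entanglement measure, the I-concurrence. The price was the Hilbert-Schmidt coherence, which is not a monotone in general [9,14]. An entropic triality is also known [15], as are several wider families of identities [16].

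These works construct particular relations. The present work determines which relations can exist. Its closest precedent is the theorem of Zhu, Hayashi and Chen that singles out the $\ell_1$ coherence among symmetric functions of the off-diagonal elements [17].

Consider a quanton and a path-detector in the state

$$|\Psi\rangle=\sum_{i=1}^n c_i|i\rangle|d_i\rangle , \tag{3}$$

where the path states $|i\rangle$ are orthonormal and the $|d_i\rangle$ are normalized. The reduced state $\rho$ of the quanton can be any density matrix. Its diagonal $p$ lists the path probabilities, and its spectrum $\lambda$ lists the squared Schmidt coefficients. A predictability is a function of $p$. An entanglement measure is invariant under local unitaries, so on the states (3) it is a symmetric function of $\lambda$.

The triality of Ref. [8] is $\mathcal P_Q+\mathcal C_{\ell_1}+\mathcal E_Q=1$, with

$$\mathcal P_Q=1-\tfrac1{n-1}\sum_{i\ne j}\sqrt{p_ip_j},\qquad \mathcal C_{\ell_1}=\tfrac1{n-1}\sum_{i\ne j}|\rho_{ij}| . \tag{4}$$

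Its quadratic version has the third term $(1-\mathcal P_Q)^2-\mathcal C_{\ell_1}^2$. Now compare the states

$$\frac13\begin{pmatrix}1&1&0\\1&1&0\\0&0&1\end{pmatrix},\qquad
\frac13\begin{pmatrix}1&z&-z\\-z&1&z\\z&-z&1\end{pmatrix},\qquad z=\frac{i}{\sqrt3}. \tag{5}$$

Both have uniform $p$ and $\lambda=(\frac23,\frac13,0)$, but $\mathcal C_{\ell_1}$ equals $1/3$ and $1/\sqrt3$, respectively. For larger $n$, tensor both with the uniform superposition of $m=\lfloor n/3\rfloor$ levels and add empty paths. The values of $\mathcal C_{\ell_1}$ then differ by

$$\frac{2m}{n-1}\Big(\frac1{\sqrt3}-\frac13\Big)\ge\frac{\sqrt3-1}{6}>0.12 .$$

So for $n\ge3$ neither third term of Ref. [8] is an entanglement measure. Moreover, with any predictability and any entanglement measure, $\mathcal P+\mathcal C_{\ell_1}+\mathcal E$ misses 1 by more than $0.06$ on one of the two states. The coherence itself has to be changed, and we ask which choices work.

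We impose monotonicity only under *strictly incoherent operations* [18], whose Kraus operators have at most one nonzero entry in each row and column. These are which-path measurements followed by phase shifts and rerouting. They belong to the incoherent operations of Ref. [9], so the uniqueness results below cover that setting too. On block-diagonal states they include the following moves:

- (a) permuting the paths;
- (b) replacing a block by any diagonal block of equal trace;
- (c) splitting a block $A$ into $\bigoplus_k q_kA$, by routing it into other, empty paths with probabilities $q_k$;
- (d) merging blocks of equal size, $A\oplus B\to(A+B)\oplus0$.

Move (d) undoes move (c), and move (b) is reversible if the original block is diagonal.

A *coherence monotone* $C$ is a function that never increases under strictly incoherent operations. It takes its least value on all diagonal states. We set this value to zero and exclude $C\equiv0$. A *coherence measure* is a monotone that is also convex and strongly monotone, meaning that it does not increase on average when the Kraus outcome is recorded.

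By a *triality* we mean an identity

$$P(p)+\beta\big(C(\rho)\big)+E(\lambda)=1 \tag{6}$$

valid for all states (3). Here $P$ is arbitrary, $E$ is continuous and symmetric, and $\beta$ is continuous and strictly increasing, with $\beta(0)=0$. Any rescaling of predictability or entanglement is absorbed in $P$ and $E$, so linear and quadratic relations are both included. Diagonal states give $P=1-E$. With $f=E-E(1,0,\dots,0)$, Eq. (6) therefore becomes

$$W(\rho)\equiv\beta\big(C(\rho)\big)=f(p)-f(\lambda), \tag{7}$$

and $W$ is itself a continuous coherence monotone.

Write $\bar a=1-a$ and $h(a)=f(a,\bar a,0,\dots,0)$. Since $W\ge0$, the function $h$ is nondecreasing on $[0,\frac12]$. Let

$$T_\alpha(x)=\frac{1-\sum_i x_i^\alpha}{\alpha-1},\qquad T_1(x)=H(x)=-\sum_i x_i\ln x_i$$

be the Tsallis and Shannon entropies. Our aim will be to establish, for some $\alpha>0$, the recursion

$$f(sa,s\bar a,d)=f(s,0,d)+s^\alpha h(a), \tag{8}$$

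where $d$ stands for the remaining $n-2$ probabilities.

This recursion determines $f$. Applied to two groupings of $(x,y,1-x-y)$, it gives

$$h(x)+\bar x^\alpha h(y/\bar x)=h(y)+\bar y^\alpha h(x/\bar y),\qquad x,y\in[0,1),\quad x+y\le1 .$$

By the theorems of Tverberg ($\alpha=1$) and Daróczy ($\alpha\ne1$) [19], a continuous solution with $h(0)=h(1)=0$ and $h(\frac12)>0$ is $h(x)=cT_\alpha(x,\bar x)$. Since $T_\alpha$ also obeys Eq. (8), induction on the number of nonzero entries yields $f=cT_\alpha$, with $c>0$. If $h(\frac12)=0$, the same induction gives the excluded case $f\equiv0$.

Let us first take $n\ge4$, and assume only that $C$ is a monotone. For a positive $2\times2$ matrix $A$ with $\operatorname{Tr}A\le1$, set $\Gamma(A)=W(A\oplus D)$, where $D$ is diagonal and makes up the unit trace. By move (b), $\Gamma$ does not depend on the choice of $D$. If $\operatorname{Tr}(A+B)=1$, adding and subtracting $f(\lambda_A,p_B,0,\dots,0)$ in Eq. (7) gives

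$$W(A\oplus B\oplus0)=\Gamma(A)+\Gamma(B).$$

Moves (c) and (d) then imply, for any two-path states $\sigma,\tau$ and $0<s<1$,

$$\Gamma(s\sigma+\bar s\tau)\le\Gamma(s\sigma)+\Gamma(\bar s\tau),\quad\text{with equality if }\sigma=\tau. \tag{9}$$

At $s=\frac12$ the equality gives $\Gamma(\sigma/2)=\Gamma(\sigma)/2$. The inequality then says that $\Gamma$ is midpoint convex on the Bloch ball. Being continuous, it is convex there.

Fix $s$ and define $e(\sigma)=\Gamma(s\sigma)-s\Gamma(\sigma)$. The equality in Eq. (9) gives $\Gamma(\bar s\tau)=\bar s\Gamma(\tau)-e(\tau)$, so the inequality reads

$$e(\tau)-e(\sigma)\le s\Gamma(\sigma)+\bar s\Gamma(\tau)-\Gamma(s\sigma+\bar s\tau). \tag{10}$$

Join two interior points $\sigma_0,\sigma_1$ of the ball by a segment $\sigma_x$. The convex function $u(x)=\Gamma(\sigma_x)$ has finite one-sided derivatives $u'_\pm$ on $[0,1]$. For the pair $\sigma_x,\sigma_{x+1/N}$, the right side of Eq. (10) is at most $[u'_-(x+1/N)-u'_+(x)]/N$. Summing over $N$ consecutive pairs,

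$$e(\sigma_1)-e(\sigma_0)\le\frac{u'_-(1)-u'_+(0)}{N}\longrightarrow0 .$$

The end points can be interchanged, so $e$ is constant in the interior. It is continuous and vanishes on diagonal states, and hence $\Gamma(s\sigma)=s\Gamma(\sigma)$ for every $\sigma$. For a pure $\sigma$ with diagonal $(a,\bar a)$, this is Eq. (8) with $\alpha=1$. We have obtained our first result.

*For $n\ge4$, every triality obeyed by a coherence monotone has $E=cH+\text{const}$ and $\beta(C)=c\,C_r$, where $c>0$ and $C_r=H(p)-H(\lambda)$ is the relative entropy of coherence. Up to rescaling it is therefore*

$$\big[\ln n-H(p)\big]+C_r(\rho)+H(\lambda)=\ln n. \tag{11}$$

Equation (11) is the known entropic triality [15], and its terms are proper measures. What is new is that it has no alternative.

Three paths are too few to hold two interfering pairs, and there the answer is different. Let $n=3$, and let $C$ be a coherence measure. Convexity and strong monotonicity together give $C(s\sigma\oplus\bar s)=sC(\sigma\oplus0)$ for a two-path state $\sigma$ [20]. Suppose $\sigma$ has diagonal $(a,\bar a)$ and spectrum $(a',\bar a')$, with $a'\le a\le\frac12$. In terms of $\theta_s(x)=\beta\big(s\beta^{-1}(x)\big)$, Eq. (7) gives

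$$\theta_s\big(h(a)-h(a')\big)=f(sa,s\bar a,\bar s)-f(sa',s\bar a',\bar s). \tag{12}$$

If $h(\frac12)=0$, then $a'=0$ gives Eq. (8) with $h\equiv0$, which is excluded.

The right side of Eq. (12) is additive along chains $a''\le a'\le a$. So $\theta_s$ is additive and continuous on $[0,h(\frac12)]$, which means $\theta_s(x)=m(s)x$ there. The function $m$ is strictly increasing, and $\theta_s\circ\theta_{s'}=\theta_{ss'}$ makes it multiplicative. Hence $m(s)=s^\alpha$ for some $\alpha>0$. Setting $a'=0$ in Eq. (12) now gives Eq. (8), and so $f=cT_\alpha$.

The same relation shows that $\beta(y)\propto y^\alpha$ over the values that $C$ takes on two-path states. For two equally likely paths with a small off-diagonal element $\epsilon$, it follows that $C$ is of exact order $|\epsilon|^{2/\alpha}$. Convexity requires $C=O(|\epsilon|)$, and so $\alpha\le2$.

We now show that every one of these exponents occurs. On positive semidefinite $3\times3$ matrices define

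$$g(\rho)=\frac{\operatorname{Tr}\rho^\alpha-\sum_i\rho_{ii}^\alpha}{\alpha-1}. \tag{13}$$

This is homogeneous of degree $\alpha$, and equals $T_\alpha(p)-T_\alpha(\lambda)$ on states. It is positive unless $\rho$ is diagonal. Such entropy increments were studied by Vershynina under the smaller class of genuinely incoherent operations [21]. We claim that, for $0<\alpha\le2$, the root $g^{1/\alpha}$ has two properties:

- (i) it is convex in $\rho$;
- (ii) $g(\sqrt w\rho\sqrt w)^{1/\alpha}$ is concave in the nonnegative diagonal matrix $w$.

These make it a coherence measure. A strictly incoherent Kraus operator is $K_k=U_k\sqrt{w_k}$, where $U_k$ is a permutation with phases and $\sum_kw_k=I$. A concave function of degree one is superadditive, so (ii) gives

$$\sum_kg(K_k\rho K_k^\dagger)^{1/\alpha}\le g(\rho)^{1/\alpha}.$$

This is strong monotonicity, and together with (i) it implies monotonicity.

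By continuity, it is enough to prove (i) and (ii) for $\alpha\ne1,2$, at positive definite, nondiagonal $\rho$. Generic segments between positive definite matrices stay in this set. For (ii) it is enough to work at $w=I$, since a positive definite $w$ can be absorbed in $\rho$.

Let $\phi>0$ be homogeneous of degree $\alpha$. At a point $x$, the second derivative of $\phi^{1/\alpha}$ along $v$ has the sign of

$$Q[v]=\phi''[v]+\frac{1-\alpha}{\alpha}\,\frac{\phi'[v]^2}{\phi}. \tag{14}$$

Because $\phi^{1/\alpha}$ has degree one, $Q[v-sx]=Q[v]$ for every real $s$. Choosing $s$ so that $\phi'[v-sx]=0$ shows that $\phi^{1/\alpha}$ inherits convexity or concavity from $\phi$.

A second choice of $s$ is special to three paths. Call a vector *alternating* if $v_iv_j\le0$ for all $i\ne j$. Any vector in $\mathbb R^3$ becomes alternating when its median is subtracted from each entry.

We also use the representation

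$$g(\rho)=\kappa\int_0^\infty t^{\alpha-1}\Big[\sum_i\ln(\rho_{ii}+t)-\ln\det(\rho+t)\Big]dt,\qquad \kappa=\frac{\alpha\sin\pi\alpha}{\pi(1-\alpha)}>0. \tag{15}$$

It follows from $\int_0^\infty t^{\alpha-1}\ln(1+x/t)\,dt=\pi x^\alpha/(\alpha\sin\pi\alpha)$. For $1<\alpha<2$ this formula holds with $x/t$ subtracted from the logarithm, and the subtracted terms cancel in Eq. (15). The bracket and its derivatives are $O(t^{-2})$ at infinity, so we may differentiate under the integral.

Consider (i) for $\alpha<1$. With $S=\rho+t$ and a Hermitian direction $X$,

$$g''[X]=\kappa\int_0^\infty t^{\alpha-1}\Big[\operatorname{Tr}(S^{-1}X)^2-\sum_i\frac{X_{ii}^2}{S_{ii}^2}\Big]dt. \tag{16}$$

For Hermitian $Y$, expanding $\|S^{-1/2}XS^{-1/2}-S^{1/2}YS^{1/2}\|_2^2\ge0$ gives

$$\operatorname{Tr}(S^{-1}X)^2\ge2\operatorname{Tr}XY-\operatorname{Tr}(SY)^2 .$$

Take $Y$ diagonal, with entries $Y_i=X_{ii}/S_{ii}^2$. The bracket in Eq. (16) is then at least $-\sum_{i\ne j}Y_iY_j|\rho_{ij}|^2$, which is nonnegative if the diagonal of $X$ is alternating. This holds for $X-s\rho$ when $s$ is the median of the numbers $X_{ii}/\rho_{ii}$. The last term of Eq. (14) is nonnegative for $\alpha<1$, so $Q[X]=Q[X-s\rho]\ge0$.

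For $1<\alpha<2$, the function $g$ is itself convex, as is familiar from matrix $\Phi$-entropies [22]. To check this, let $\mathcal A(Z)=x\rho Z+\bar xZ\rho$, a positive operator for the Hilbert-Schmidt inner product. The divided-difference formula for the second derivative of a trace gives

$$g''[X]=\alpha\int_0^1\Big[\langle X,\mathcal A^{\alpha-2}X\rangle-\sum_i\rho_{ii}^{\alpha-2}X_{ii}^2\Big]dx. \tag{17}$$

The compression of $\mathcal A$ to diagonal matrices multiplies the $i$th entry by $\rho_{ii}$. Since $y^{2-\alpha}$ is operator concave, the operator Jensen inequality [23] gives $\langle Y,\mathcal A^{2-\alpha}Y\rangle\le\sum_i\rho_{ii}^{2-\alpha}Y_i^2$ for real diagonal $Y$. Now insert $Y_i=\rho_{ii}^{\alpha-2}X_{ii}$ in

$$\langle X,\mathcal A^{\alpha-2}X\rangle\ge2\langle X,Y\rangle-\langle Y,\mathcal A^{2-\alpha}Y\rangle .$$

The integrand of Eq. (17) is seen to be nonnegative, which completes (i).

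For (ii), let $G(w)=g(\sqrt w\rho\sqrt w)$. The determinant in Eq. (15) can be written as $\det(\rho^{1/2}w\rho^{1/2}+t)$. With $R=\rho(\rho+t)^{-1}$ and $r_i=\rho_{ii}/(\rho_{ii}+t)$, the partial derivatives at $w=I$ are

$$G_i=\kappa\int_0^\infty t^{\alpha-1}(r_i-R_{ii})\,dt,\qquad G_{ij}=\kappa\int_0^\infty t^{\alpha-1}\big(|R_{ij}|^2-\delta_{ij}r_i^2\big)dt. \tag{18}$$

Concavity of $y/(y+t)$ gives $0\le R_{ii}\le r_i$. Thus $G_i\ge0$, $G_{ii}\le0$, and $G_{ij}\ge0$ for $i\ne j$. In particular, $G''[v]\le0$ for alternating $v$.

For $\alpha>1$ the last term of Eq. (14) is nonpositive, so subtracting the median shows that $Q[v]\le0$ for every $v$. For $\alpha<1$, Euler's identity $\sum_jG_{ij}=(\alpha-1)G_i$ gives

$$G''[v]=(\alpha-1)\sum_iG_iv_i^2-\sum_{i<j}G_{ij}(v_i-v_j)^2\le0 ,$$

so $G$ is itself concave. This completes (ii).

With $T^*=T_\alpha(\frac13,\frac13,\frac13)$, we can now define

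$$\mathcal P_\alpha=\Big[1-\frac{T_\alpha(p)}{T^*}\Big]^{1/\alpha},\quad
\mathcal C_\alpha=\Big[\frac{T_\alpha(p)-T_\alpha(\lambda)}{T^*}\Big]^{1/\alpha},\quad
\mathcal E_\alpha=\Big[\frac{T_\alpha(\lambda)}{T^*}\Big]^{1/\alpha}. \tag{19}$$

We have just seen that $\mathcal C_\alpha$ is a coherence measure. Next, $\mathcal E_\alpha(\lambda)$ is the value of $\mathcal C_\alpha$ on a pure state with path probabilities $\lambda$. It is symmetric, and concave by (ii), so it is an entanglement monotone by Vidal's theorem [24]. Finally, $\mathcal P_\alpha(p)=\mathcal C_\alpha(F\operatorname{diag}(p)F^\dagger)$, where $F$ is the unitary Fourier matrix. It is therefore symmetric and convex, and it runs from 0 for equal beams to 1 for a single beam, as a predictability should [13]. This gives our second result.

*For $n=3$, the trialities obeyed by coherence measures are, up to rescaling of the three quantities, exactly*

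$$\mathcal P_\alpha^\alpha+\mathcal C_\alpha^\alpha+\mathcal E_\alpha^\alpha=1,\qquad 0<\alpha\le2. \tag{20}$$

*In each of them, all three quantities are proper measures.*

The case $\alpha=2$ is the relation of Ref. [12]. For three paths its coherence is in fact a measure under all incoherent operations [9], whose Kraus operators need only have at most one nonzero entry per column. To see this, let $X\ne0$ be the off-diagonal part of $\rho$, so that $g(\rho)^{1/2}=\|X\|_2$. It suffices to show that each such $K$ obeys

$$g(K\rho K^\dagger)^{1/2}\le\operatorname{Tr}(KX^2K^\dagger)/\|X\|_2, \tag{21}$$

because the right sides add up to $\|X\|_2$.

If $K$ is strictly incoherent, Eq. (21) is the tangent-plane bound at $w=I$ for the concave function in (ii). If $K$ sends all paths to one, the left side vanishes. Otherwise, after relabeling, $K=|1\rangle\langle v|+a|2\rangle\langle3|$, with $v$ supported on paths 1 and 2. Put $b=X|3\rangle$, so that the left side is $\sqrt2\,|a\langle b|v\rangle|$. We have

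$$\|Xv\|^2=|\rho_{12}|^2\|v\|^2+|\langle b|v\rangle|^2,\qquad \|X\|_2^2=2\big(|\rho_{12}|^2+\|b\|^2\big).$$

The Cauchy-Schwarz inequality gives $2\|b\|^2\|Xv\|^2\ge|\langle b|v\rangle|^2\|X\|_2^2$. Then

$$\operatorname{Tr}(KX^2K^\dagger)=\|Xv\|^2+|a|^2\|b\|^2\ge2|a|\,\|b\|\,\|Xv\|$$

yields Eq. (21). The threshold of four paths in the first result is therefore sharp even under the full axioms of Ref. [9].

Could the uniqueness be evaded by a relation that is not a sum, or by using several measures of predictability and entanglement at once? Any relation that fixes the coherence in terms of such measures makes $C$ a function of $p$ and $\lambda$. Let us assume just this. We take $C$ to be defined and continuous for each number of paths, and monotone also under strictly incoherent operations that change this number.

For a positive matrix $A$ and $t\ge0$, define

$$M_A(t)=\sum_i\big(\lambda_i(A)-t\big)_+-\sum_i(A_{ii}-t)_+ , \tag{22}$$

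where $x_+=\max(x,0)$. We need two standard facts [25]. For vectors of equal length and sum, $y$ majorizes $x$ if and only if $\sum_i(y_i-t)_+\ge\sum_i(x_i-t)_+$ for all $t$. By the Schur-Horn theorem, this happens if and only if some Hermitian matrix has diagonal $x$ and spectrum $y$. In particular, $M_A\ge0$. Also $M_{A\oplus B}=M_A+M_B$ and $M_{qA}(t)=qM_A(t/q)$.

We first show that, for states $A$ and $B$,

$$M_A\ge M_B\ \text{ everywhere}\quad\Longrightarrow\quad C(A)\ge C(B). \tag{23}$$

Let their diagonals be $p,p'$ and their spectra $\lambda,\lambda'$. The hypothesis says that the concatenation $(\lambda,p')$ majorizes $(p,\lambda')$. So there is a positive matrix $Z$, of trace 2, with this spectrum and this diagonal. The matrices

$$A\oplus\operatorname{diag}(p',\lambda')\qquad\text{and}\qquad B\oplus Z \tag{24}$$

have the same spectrum and, up to a permutation, the same diagonal. Exchanging one for the other as blocks of a state cannot change $C$.

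Consider the states $\omega_j=\big(A^{\oplus(N-j)}\oplus B^{\oplus j}\oplus2\big)/(N+2)$, where the last block is the number 2. By move (b), turn that block into $\operatorname{diag}(p',\lambda')$. Make the exchange (24), and then turn $Z$ back into the number 2. The diagonal block acts much like a catalyst [26], and we find $C(\omega_j)\ge C(\omega_{j+1})$. Merging the identical copies in $\omega_0$ and $\omega_N$ gives

$$C\Big(\frac{NA\oplus2}{N+2}\Big)\ge C\Big(\frac{NB\oplus2}{N+2}\Big).$$

The dimensions here do not depend on $N$, so the limit $N\to\infty$ proves Eq. (23).

Now let $\rho$ and $\sigma$ have full rank, with $C_r(\rho)>C_r(\sigma)$. The function $\mu_\rho(u)=M_\rho(e^u)$ is continuous, nonnegative and compactly supported. For $0<\delta<x$ one has $\int_\delta^\infty(x-t)_+\,dt/t=x\ln(x/\delta)-x+\delta$, and therefore

$$\int_{-\infty}^{\infty}\mu_\rho(u)\,du=C_r(\rho). \tag{25}$$

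The Riemann sums of $\mu_\rho$ and $\mu_\sigma$ converge uniformly in their offset. For a large integer $l$ and $\eta=\ln(1+1/l)$, we thus have

$$\sum_{k\in\mathbb Z}\mu_\rho(u+k\eta)\ge\sum_{k\in\mathbb Z}\mu_\sigma(u+k\eta)\qquad\text{for all }u. \tag{26}$$

Choose an integer $J$ such that both supports lie in one interval of length $J\eta$. For $L>2J$, let $N_k=(l+1)^kl^{L-k}$ and form the states

$$A=\bigoplus_{k=1}^{L}\Big(\frac{\rho}{LN_k}\Big)^{\oplus N_k},\qquad
B=\bigoplus_{k=J+1}^{L-J}\Big(\frac{\sigma}{LN_k}\Big)^{\oplus N_k}\oplus\frac{2J}{L}. \tag{27}$$

This spreading of weight over many scales resembles embezzlement [26]. With $u=\ln(Ll^Lt)$,

$$M_A(t)=\frac1L\sum_{k=1}^{L}\mu_\rho(u+k\eta),\qquad M_B(t)=\frac1L\sum_{k=J+1}^{L-J}\mu_\sigma(u+k\eta).$$

Whenever the second sum is nonzero, the first contains every nonzero term on the left of Eq. (26). Hence $M_A\ge M_B$. Equation (23) and moves (c) and (d) give

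$$C(\rho)=C(A)\ge C(B)=C\Big(\big(1-\tfrac{2J}L\big)\sigma\oplus\tfrac{2J}L\Big).$$

Letting $L\to\infty$, we obtain $C(\rho)\ge C(\sigma)$. Continuity removes the assumption of full rank.

If instead $C_r(\rho)=C_r(\sigma)>0$, a slight dephasing of either state strictly lowers its $C_r$, and continuity gives $C(\rho)=C(\sigma)$. If both values are zero, both states are diagonal. We arrive at the third result.

*A continuous coherence monotone, defined for all numbers of paths, is determined by the path probabilities and the Schmidt coefficients if and only if it is a nondecreasing function of $C_r$.*

If $C$ is also a coherence measure, the identity $C(s\rho\oplus\bar s)=sC(\rho)$ forces this function to be linear.

These results also show when entanglement can connect distinguishability to predictability. Suppose a distinguishability obeys an exact duality $D+\beta(C)=1$ with a coherence monotone. Then $D=P+E$ is the same statement as Eq. (6). For $n\ge4$, such a decomposition exists only if $D$ is a decreasing affine function of $H(p)-H(\lambda)$. This quantity is the conditional entropy of the path given the detector.

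For example, the least probability of error in guessing the path from the detector is a coherence monotone, namely one minus the largest fidelity with a diagonal state [27]. On pure $\rho$ it equals $1-\max_ip_i$, which does not determine $H(p)$. So for $n\ge4$ no monotone rescaling of the minimum-error distinguishability splits into predictability and entanglement, although it does for two paths, by Eq. (2). For three paths, Eq. (20) provides the connections $\mathcal D_\alpha^\alpha\equiv1-\mathcal C_\alpha^\alpha=\mathcal P_\alpha^\alpha+\mathcal E_\alpha^\alpha$.

We have assumed the triality only for pure joint states, so the restrictions apply also to any relation claimed for mixed ones. Two paths are not covered: there $p$ and $\lambda$ fix $\rho$ up to a phase, and every coherence monotone is a function of them. We have not determined whether $\mathcal C_\alpha$, for $\alpha\ne1,2$, remains a measure under the larger class of incoherent operations.

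In conclusion, the freedom in writing a triality shrinks quickly with the number of paths. Three paths allow one free exponent, and four allow none. The linear relation of Ref. [8] and the quadratic relation of Ref. [12] remain correct identities. From four paths on, however, the only triality between predictability, a coherence monotone and an entanglement measure is the entropic one.
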